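\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage{hyperref}

\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\header}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\begin{document}
\title[Sample compression for balls]{Linear and near-linear sample compression
for balls in graphs of bounded width and in minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sample compression scheme replaces a labeled sample of a hypergraph by a few of its elements and a few bits, from which all the labels can be recovered.
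It is proper if the recovered labeling is always a hyperedge.
Bourneuf, Hodor, Micek, and Rambaud constructed proper schemes of size $\Oh(t\log t)$ for balls in graphs of treewidth or cliquewidth at most $t$.
First, we reduce the size to $6t+\Oh(\log t)$, which is optimal up to a constant factor.
Second, we show that the balls of every $K_t$-minor-free graph have a scheme of size $\Oh(t\log^2t)$, improving on $\Oh(t^2\log t)$.
These results answer two of their questions.
The second scheme is not proper.
We also give a proper scheme of size $\Oh(t^4\log t)$ for $K_t$-minor-free graphs, for which the previous bound was exponential.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that some elements of a universe are labeled according to their membership in an unknown set from a known family.
How many of the labeled elements must be kept in order to recover all the labels?
Littlestone and Warmuth~\cite{LW86} formalized this problem as follows.

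Let $H$ be a finite hypergraph with at least one hyperedge.
A set $S\subseteq V(H)$ \defin{realizes} a pair $(X^+,X^-)$ of vertex sets if $X^+\subseteq S$ and $X^-\cap S=\emptyset$.
The pair is a \defin{sample} if some hyperedge realizes it.
A \defin{sample compression scheme} consists of two maps.
The \defin{compressor} sends each sample $(X^+,X^-)$ to a bitstring and a \defin{subsample} $(Y^+,Y^-)$, where $Y^+\subseteq X^+$ and $Y^-\subseteq X^-$.
From these alone, the \defin{reconstructor} computes a set realizing $(X^+,X^-)$.
The \defin{size} of the scheme is the largest value of $|Y^+\cup Y^-|$ plus the largest length of a bitstring.
The scheme is \defin{proper} if the reconstructor returns only hyperedges.

The \defin{VC-dimension} of $H$ is the largest size of a set of vertices all of whose bipartitions are samples.
The \defin{dual VC-dimension} is obtained by exchanging the roles of vertices and hyperedges.
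Floyd and Warmuth~\cite{FW95} proved that VC-dimension $d$ forces size $\Omega(d)$, and conjectured that $\Oh(d)$ is always possible.
Moran and Yehudayoff~\cite{MY16} achieved $\Oh(dd^*\log(dd^*))$, where $d^*$ is the dual VC-dimension.
Recently, Cai et al.~\cite{Cai26} achieved $\Oh(d^2\log^2d)$, and Chernikov~\cite{Che26} constructed proper schemes of size $2^{\Oh(d)}$.

For a graph $G$, a vertex $c$, and an integer $r$, the \defin{ball} $B_G(c,r)$ is the set of vertices at distance at most $r$ from $c$.
These sets are the hyperedges of the \defin{hypergraph of balls} in $G$.
Bourneuf, Hodor, Micek, and Rambaud~\cite{BHMR26} showed that this hypergraph has a proper scheme of size $\Oh(t\log t)$ when $G$ has treewidth or cliquewidth at most $t$.
They asked whether $\Oh(t)$ is possible, properly or not~\cite[Question~2]{BHMR26}.
We show that it is.
Throughout, $t\geq2$.

\begin{theorem}\label{thm:tw}
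If $G$ has treewidth at most $t$, then the hypergraph of balls in $G$ has a proper sample compression scheme of size $6t+\Oh(\log t)$.
\end{theorem}

\begin{theorem}\label{thm:cw}
If $G$ has cliquewidth at most $t$, then the hypergraph of balls in $G$ has a proper sample compression scheme of size $6t+\Oh(\log t)$.
\end{theorem}

Both bounds are optimal up to a constant factor.
Indeed, as observed in~\cite{BHMR26}, the incidence graph between a $t$-element set and all its subsets has treewidth $t$ and cliquewidth at most $t+1$, and its balls have VC-dimension at least $t$.

Graphs of treewidth at most $t$ exclude $K_{t+2}$ as a minor.
For balls in a $K_t$-minor-free graph, both the VC-dimension~\cite{BT15} and the dual VC-dimension~\cite[Theorem~18]{BDF18} are at most $t-1$.
The best known scheme in this setting is that of Moran and Yehudayoff, of size $\Oh(t^2\log t)$.
The first question in~\cite{BHMR26} asks whether a near-linear bound holds here too.
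Our most involved result gives a positive answer.

\begin{theorem}\label{thm:minor}
If $G$ is $K_t$-minor-free, then the hypergraph of balls in $G$ has a sample compression scheme of size $\Oh(t\log^2t)$.
\end{theorem}

By the example above, this is optimal up to the factor $\log^2t$.
The scheme is not proper, and we do not know whether a proper one of near-linear size exists.
Proper schemes for $K_t$-minor-free graphs were asked for in~\cite[Question~4]{BHMR26}, and Chernikov's theorem provides them with size $2^{\Oh(t)}$.
We make this bound polynomial.

\begin{theorem}\label{thm:proper}
If the VC-dimension and the dual VC-dimension of a hypergraph are both at most $t$, then it has a proper sample compression scheme of size $\Oh(t^4\log t)$.
In particular, this holds for the hypergraph of balls in every $K_t$-minor-free graph.
\end{theorem}

\subsection{Related results}

Compression of balls was first studied by Chalopin, Chepoi, Mc Inerney, Ratel, and Vax\`es~\cite{CCMRV23}.
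From~\cite{BHMR26} we take two ideas: locating the center in a decomposition tree by a few sample vertices, and bounding from both sides the radius that remains at each vertex of a separator.
The uniqueness argument in Lemma~\ref{lem:matching} is familiar from max-plus algebra~\cite{But10}.

Lemma~\ref{lem:portal} combines the minimax method of~\cite{MY16}, aggregation by quantiles as in~\cite{HKS19}, and the domination argument for majority tournaments of~\cite{ABKKW06}.
A similar symmetric game is used in~\cite{Cai26}.
Our treatment of surfaces draws on tree--cotree decompositions~\cite{Epp03} and on separators in Voronoi diagrams~\cite{MP22}.
Bounding a minimal set through private witnesses, as in Lemma~\ref{lem:triangle}, is standard for mim-width~\cite{BV13}.

The proof of Theorem~\ref{thm:proper} follows Chernikov's, and Lemma~\ref{lem:chernikov} is a variant of his lemma.
The difference is that we measure progress by counting traces, in the spirit of~\cite{HWLW17}, whereas he uses the VC-dimension.

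\subsection{Overview of the paper}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:overview} outlines the arguments.
Section~\ref{sec:subtrees} contains a lemma on trees that is used twice.
We prove Theorems~\ref{thm:tw} and~\ref{thm:cw} in Section~\ref{sec:width}, Theorem~\ref{thm:minor} in Section~\ref{sec:minor}, and Theorem~\ref{thm:proper} in Section~\ref{sec:proper}.
Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, distances may be infinite, and $\min\emptyset=\infty$.
The distance to a set is the minimum distance to its elements.
For a sample $(X^+,X^-)$ we write $X=X^+\cup X^-$.
Every ball in $G$ can be written with a radius between $-1$ and $|V(G)|$, and we choose realizing balls in this form.

\subsection{Records}

A \defin{record} is a sequence whose entries are vertices of $X$ or positive integers bounded by a fixed polynomial in $t$.
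The compressor writes a record piece by piece, and the reconstructor reads it in the same order.
Case distinctions and lengths of lists are entered as integers.

An object is \defin{known} if it is determined by the graph or hypergraph and the entries written so far.
Arbitrary choices that depend only on known objects are made by a fixed rule, so their results are known.
An object \defin{costs} $m$ if the compressor can make it known by appending at most $m$ entries.

A record of length $m\leq t^{\Oh(1)}$ can be stored as the subsample of its vertex entries together with $\Oh(m\log t)$ bits, by replacing each vertex with its rank in the subsample.
On inputs that the compressor never produces, the reconstructor returns a fixed hyperedge.

\subsection{Width parameters}

A \defin{tree decomposition} of $G$ is a tree $T$ with \defin{bags} $W_x\subseteq V(G)$ for $x\in V(T)$, such that both ends of every edge lie in a common bag, and the bags containing any given vertex form a nonempty subtree.
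The \defin{adhesion} of $xy\in E(T)$ is $W_x\cap W_y$.
It meets every path in $G$ between bags on opposite sides of $xy$.
The \defin{torso} at $x$ is obtained from $G[W_x]$ by turning the adhesions of the edges at $x$ into cliques.
The \defin{treewidth} of $G$ is the least $t$ for which all bags can be chosen of size at most $t+1$.
For cliquewidth we refer to~\cite{CO00}.

Let $T$ be a tree of maximum degree at most $3$ whose leaves are the vertices of $G$.
Each edge of $T$ splits $V(G)$ into two parts $C$ and $D$.
We call $T$ a \defin{$t$-biclique decomposition} if for each such split there are at most $t$ pairs $(C_i,D_i)$, with $C_i\subseteq C$ and $D_i\subseteq D$, such that $u\in C$ and $v\in D$ are adjacent exactly when $(u,v)\in C_i\times D_i$ for some $i$.

\begin{lemma}\label{lem:biclique}
Let $G$ have at least two vertices.
If $G$ has treewidth at most $t$, then it has a $(t+1)$-biclique decomposition.
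If $G$ has cliquewidth at most $t$, then it has a $t$-biclique decomposition.
\end{lemma}

\begin{proof}
By duplicating bags and by adding and deleting leaves, a tree decomposition can be modified so that the tree has maximum degree at most $3$ and has exactly one leaf for each vertex $v$, with bag $\{v\}$.
Every edge of $G$ across a split has an end in the corresponding adhesion, so $t+1$ stars cover these edges.

For cliquewidth, take the tree of the disjoint unions in an expression with $t$ labels.
Among the vertices below a node, those with equal labels at that node have the same neighbors among the other vertices.
So each label gives one pair $(C_i,D_i)$.
\end{proof}

\subsection{Sampling}

We use von Neumann's minimax theorem and the following form of the Vapnik--Chervonenkis theorem, see~\cite[Theorem~8.3.23]{Ver18}.

\begin{theorem}\label{thm:vc}
Let $q$ be a probability distribution on the vertices of a hypergraph of VC-dimension at most $d$, where $d\geq1$.
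Draw $x_1,\dots,x_m$ independently from $q$.
Then the expected maximum, over the hyperedges $e$, of $\bigl|q(e)-|\{i\mid x_i\in e\}|/m\bigr|$ is $\Oh(\sqrt{d/m})$.
\end{theorem}

Hence some sequence of length $\Oh(d/\varepsilon^2)$ in the support of $q$ makes this maximum at most $\varepsilon$.
Such an \defin{$\varepsilon$-approximation} meets every hyperedge $e$ with $q(e)>\varepsilon$.
By the Sauer--Shelah lemma, a hypergraph of VC-dimension at most $d$ has at most $\sum_{i\leq d}\binom mi$ traces on any $m$ vertices.
Consequently, the union of two such hypergraphs has VC-dimension at most $2d+1$.

\section{Overview of the proofs}\label{sec:overview}

\subsection{Bounded width}

As in~\cite{BHMR26}, we separate the center from the sample by $\Oh(t)$ vertices or bicliques, and keep one positive and one negative witness for each of them.
The logarithmic factor in~\cite{BHMR26} pays for saying which witness belongs where.
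For negative witnesses this information is not needed.
For positive ones, we choose the witnesses so that the correct assignment is the unique perfect matching of minimum weight.

\subsection{Excluded minors}

We use the graph minor structure theorem with polynomial bounds.
We can pay for the logarithms of its parameters, but not for the parameters themselves.
So we first show that a known separator of polynomial size costs only $\Oh(t\log t)$ entries, because the VC-dimension is less than $t$.

In the embedded part there may be no small separator.
There we also cut along shortest paths leading to negative vertices.
Such a path is a harmless part of a separator as long as no other negative vertex is closer to its first vertex.
A constant number of negative vertices determine a linearly ordered family of cuts, one of which is harmless and lies next to the center.
We cannot name this cut.
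However, only polynomially many negative vertices matter for the family, and $\Oh(t)$ entries name two cuts that are harmless for half of them.
Thus $\Oh(\log t)$ rounds suffice.

\section{Encoding subtrees}\label{sec:subtrees}

The \defin{median} of three nodes of a tree is the node common to the three paths between them.
Given a set $U$ of nodes, a \defin{junction} is the median of three, not necessarily distinct, nodes of $U$.
In particular, every node of $U$ is a junction.
The next lemma is an unrooted form of the encoding in~\cite[Section~4]{BHMR26}.

\begin{lemma}\label{lem:tree}
Let $T$ be a known tree, and let $U$ be a nonempty set of nodes, each costing $\Oh(1)$.
Then every junction costs $\Oh(1)$.
Every component $T_0$ of $T$ minus the junctions is joined to the rest of $T$ by one or two edges.
If there are two such edges, or if $T$ has maximum degree at most $3$, then $T_0$ costs $\Oh(1)$.
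\end{lemma}

\begin{proof}
The first assertion is immediate.
Let $T_U$ be the smallest subtree containing $U$.
The junctions are the nodes of $U$ and the nodes of degree at least $3$ in $T_U$.
So $T_0$ either avoids $T_U$ and is attached by one edge, or meets $T_U$ in the interior of a path between two consecutive junctions.
In the second case, $T_0$ is attached by the first and the last edge of this path, and the two junctions determine it.
In the first case, $T_0$ is determined by a junction and one of its incident edges.
\end{proof}

\section{Bounded treewidth and cliquewidth}\label{sec:width}

Let $I$ be a finite set, and for $i\in I$ let $\lambda_i\colon V(G)\to\{0,1,\dots\}\cup\{\infty\}$.
A \defin{vector} is an element $a$ of $\{-1,0,1,\dots\}^I$, and we set
\[
U(a)=\{x\in V(G)\mid \lambda_i(x)\leq a_i\text{ for some }i\in I\}.
\]
Let $Y^+,Y^-\subseteq V(G)$ and $J\subseteq I$ with $|J|=|Y^+|$.
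Take a bijection $\pi\colon J\to Y^+$ that minimizes $\sum_{i\in J}\lambda_i(\pi(i))$.
The \defin{box} of $(Y^+,Y^-,J)$ is the set of vectors $a$ such that
\[
a_i\geq\lambda_i(\pi(i))\ \text{ for all } i\in J,
\qquad
a_i<\lambda_i(y)\ \text{ for all } i\in I,\ y\in Y^-.
\]

\begin{lemma}\label{lem:matching}
Suppose that $U(a)$ realizes $(X^+,X^-)$.
Then there are $Y^+\subseteq X^+$, $Y^-\subseteq X^-$, and $J\subseteq I$, with $|Y^+|=|J|$ and $|Y^-|\leq|I|$, whose box contains $a$ and contains only vectors $a'$ such that $U(a')$ realizes $(X^+,X^-)$.
\end{lemma}

\begin{proof}
If $X^-\neq\emptyset$, then for each $i\in I$ put in $Y^-$ a vertex of $X^-$ minimizing $\lambda_i$.
Otherwise let $Y^-=\emptyset$.
A vector $a'$ satisfies the upper bounds of the box exactly when $U(a')\cap X^-=\emptyset$.

Let $b\leq a$ be a coordinatewise minimal vector with $X^+\subseteq U(b)$, and let $J=\{i\in I\mid b_i\geq0\}$.
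For $i\in J$, decreasing $b_i$ by one removes some $x_i\in X^+$ from $U(b)$.
Therefore
\[
\lambda_i(x_i)=b_i
\quad\text{and}\quad
\lambda_j(x_i)>b_j\ \text{ for all } j\neq i.
\]
In particular, the vertices $x_i$ are distinct.
Let $Y^+=\{x_i\mid i\in J\}$.
The bijection $i\mapsto x_i$ has weight $\sum_{i\in J}b_i$, and every other bijection has larger weight.
So $\pi(i)=x_i$, and the lower bounds of the box say precisely that $a'\geq b$.
They hold for $a$, and they imply $X^+\subseteq U(a')$.
\end{proof}

By Lemma~\ref{lem:biclique}, the following statement implies Theorems~\ref{thm:tw} and~\ref{thm:cw}.

\begin{theorem}
If $G$ has a $t$-biclique decomposition, then the hypergraph of balls in $G$ has a proper sample compression scheme of size $6t+\Oh(\log t)$.
\end{theorem}

\begin{proof}
Fix such a decomposition $T$.

\header{Compression.}
Let $B_G(c,r)$ realize the sample.
If $X=\emptyset$, we record only this fact.
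If $c\in X$, we record $c$ and, if $X^-\neq\emptyset$, a vertex of $X^-$ closest to $c$.

Otherwise, apply Lemma~\ref{lem:tree} with $U=X$.
The leaf $c$ is not a junction, and we record the component $T_0$ containing it, at cost $\Oh(1)$.
Let $(C_i,D_i)_{i\in I}$ list the pairs of the one or two edges leaving $T_0$, with $C_i$ on the side of $T_0$.
Thus $|I|\leq2t$.
Define
\[
\lambda_i(x)=1+\dist_G(D_i,x),
\qquad
a(c',r')_i=\max\{-1,\ r'-\dist_G(c',C_i)\}.
\]
For every vertex $c'$ of $G$ in $T_0$ and every $x\in X$, we have
\[
\dist_G(c',x)=\min_{i\in I}\bigl(\dist_G(c',C_i)+\lambda_i(x)\bigr).
\]
Indeed, each finite term is the length of a walk from $c'$ to $x$, and every path from $c'$ to $x$ crosses one of the splits.
Hence, for such $c'$ and every $r'$,
\begin{equation}\label{eq:trace}
B_G(c',r')\cap X=U(a(c',r'))\cap X.
\end{equation}
Apply Lemma~\ref{lem:matching} to $a(c,r)$.
We keep $Y^+$, $Y^-$, and the $\Oh(1)$ vertices used for $T_0$.
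The bitstring gives $J$ in $2t$ bits.
A further $\Oh(\log t)$ bits give the record of $T_0$ and tell which of its vertices lie in $Y^+\cup Y^-$.

\header{Reconstruction.}
If $X=\emptyset$, return any ball.
If $c\in X$, return the largest ball centered at $c$ that avoids the recorded vertex of $X^-$, if there is one.
Otherwise, recover $T_0$ and the box, and return a ball $B_G(c',r')$ such that $c'$ is in $T_0$ and $a(c',r')$ is in the box.

\header{Proof of correctness.}
The first two cases are clear.
In the third, the required ball exists because $B_G(c,r)$ qualifies.
It realizes the sample by Lemma~\ref{lem:matching} and~\eqref{eq:trace}.
We keep at most $4t+\Oh(1)$ vertices and $2t+\Oh(\log t)$ bits.
\end{proof}

\section{Excluded minors}\label{sec:minor}

In this section we may assume that $t\geq5$.

\subsection{Separators of polynomial size}

A \defin{site} of a graph $G$ is a pair $z=(s,\delta)$, where $s\in V(G)$ is its \defin{position} and $\delta$ is a nonnegative integer.
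We put $\dist(v,z)=\dist(v,s)+\delta$, and we identify a vertex $s$ with the site $(s,0)$.
If $G$ is $K_t$-minor-free, then on every finite set of sites
\begin{equation}\label{eq:sites}
\text{the sets $\{z\mid\dist(c,z)\leq r\}$ have VC-dimension less than $t$.}
\end{equation}
To see this, represent each site by the end of a pendant path of length $\delta$ attached at $s$.
This creates no $K_t$ minor, so the bound of~\cite{BT15} applies.

Let $\calP(G)$ be the set of pairs $(c,r)$ with $c\in V(G)$ and $r$ an integer, $-1\leq r\leq2|V(G)|$.

\begin{lemma}\label{lem:portal}
Let $G$ be a known $K_t$-minor-free graph, and let $P$ be a known set of $t^{\Oh(1)}$ vertices.
Let $Z$ be a nonempty finite set of sites, each costing $\Oh(1)$, and let $(c,r)\in\calP(G)$ satisfy $r<\dist(c,Z)$.
Then there is a function $b\colon P\to\{-1,0,1,\dots\}$ of cost $\Oh(t\log t)$ such that
\[
r-\dist(c,s)\leq b(s)<\dist(s,Z)\quad\text{for all } s\in P.
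\]
\end{lemma}

\begin{proof}
For $p=(c',r')\in\calP(G)$ and $s\in P$, let $a_s(p)=\max\{-1,r'-\dist(c',s)\}$.
Write $p^*=(c,r)$.
Say that $p$ is \defin{high} at $s$ if $a_s(p)\geq a_s(p^*)$, and \defin{unsafe} at $s$ if $a_s(p)\geq\dist(s,Z)$.
By the triangle inequality, $p^*$ is nowhere unsafe.
At a given $s$, each of the two conditions is either independent of $p$ or says that a fixed site with position $s$ is within distance $r'$ of $c'$.
So by~\eqref{eq:sites}, the sets $\mathrm{High}(p),\mathrm{Unsafe}(p)\subseteq P$ together form a hypergraph of VC-dimension $\Oh(t)$.

Let $\varepsilon=1/60$.
We claim that for every distribution $q$ on $P$, some $p$ of cost $\Oh(t)$ satisfies
\begin{equation}\label{eq:weak}
q(\mathrm{High}(p))-4\,q(\mathrm{Unsafe}(p))\geq 2/5.
\end{equation}
Take an $\varepsilon$-approximation $s_1,\dots,s_m$ of $q$ for this hypergraph, with $m=\Oh(t)$.
Record each $s_i$ together with a site of $Z$ closest to it.
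The set $\calP_1$ of pairs that are unsafe at no $s_i$ is now known.
It contains $p^*$, and each $p\in\calP_1$ has $q(\mathrm{Unsafe}(p))\leq\varepsilon$.

For $p,p'\in\calP_1$, let $M(p,p')$ be the fraction of indices $i$ with $a_{s_i}(p)\geq a_{s_i}(p')$.
Since $M(p,p')+M(p',p)\geq1$, the minimax theorem gives a known distribution $\nu$ on $\calP_1$ with $\mathbb E_{p\sim\nu}M(p,p')\geq1/2$ for all $p'\in\calP_1$.
The sets $\{p\in\calP_1\mid a_{s_i}(p)\geq j\}$, over all $i$ and $j$, form $m$ chains, so their VC-dimension is at most $m$.
Take a known $\varepsilon$-approximation of $\nu$ for these sets, of length $\Oh(m)$.
The average of $M(p,p^*)$ over its members $p$ is at least $1/2-\varepsilon$.
So one more integer names a pair $p\in\calP_1$ with $M(p,p^*)\geq1/2-\varepsilon$.
Then $q(\mathrm{High}(p))\geq1/2-2\varepsilon$, and~\eqref{eq:weak} follows.

By the minimax theorem, there is a distribution on the pairs of cost $\Oh(t)$ under which, for every $s\in P$,
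\[
\Pr[\text{high at }s]-4\Pr[\text{unsafe at }s]\geq2/5.
\]
The first probability is then at least $0.4$, and the second is at most $0.15$.
By Hoeffding's inequality and a union bound over $P$, there are $4n$ such pairs, with $n=\Oh(\log t)$, such that at each $s$ at least $n$ of them are high and fewer than $n$ are unsafe.
Record them, and let $b(s)$ be the $n$-th largest of their values $a_s$.
\end{proof}

\subsection{Almost embeddable torsos}

A graph is \defin{$k$-almost embeddable} if deleting a set $A$ of at most $k$ \defin{apex vertices} leaves a graph $\Gamma=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_h$, where $h\leq k$ and the following hold.
\begin{itemize}
\item The graph $\Gamma_0$ is embedded in a closed connected surface of Euler genus at most $k$.
The surface contains $h$ disjoint closed discs, and $\Gamma_0$ meets each of them only in vertices on its boundary.
\item The \defin{vortices} $\Gamma_1,\dots,\Gamma_h$ are vertex-disjoint.
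For $i\geq1$, the set $V(\Gamma_i)\cap V(\Gamma_0)$ consists of the vertices $u_1,\dots,u_n$ on the $i$-th disc, listed in cyclic order.
The graph $\Gamma_i$ has a tree decomposition indexed by the path $u_1\cdots u_n$, in which the bag at $u_j$ contains $u_j$ and has at most $k$ vertices.
\end{itemize}
We need the structure theorem of Robertson and Seymour~\cite{RS03} with the bounds of Gorsky, Seweryn, and Wiederrecht~\cite[Theorem~1.1]{GSW25}.
We state it with tree decompositions in place of clique-sums.

\begin{theorem}\label{thm:gmst}
There is $k=t^{\Oh(1)}$ such that every $K_t$-minor-free graph has a tree decomposition whose adhesions have size at most $k$ and whose torsos are $k$-almost embeddable.
\end{theorem}

We fix the following setting until the end of Subsection~\ref{sec:corridors}.
Let $G$ be $K_t$-minor-free, with a decomposition as in Theorem~\ref{thm:gmst}.
Let $\tau$ be a known node, with $A$ and $\Gamma$ as above for its torso.
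Let $G'$ be a known component of $G-A$, and let $V'=W_\tau\cap V(G')$.
All distances are taken in $G'$, so they are finite.
Along any path in $G'$, consecutive vertices of $V'$ are adjacent in $\Gamma$.
Let $Z$ be a nonempty set of sites $(s,\delta)$ with $s\in V'$ and $\delta\leq|V(G')|$, each costing $\Oh(1)$.

Inside each disc, add a new vertex, its \defin{hub}, adjacent to $u_1,\dots,u_n$, and add those edges $u_ju_{j+1}$ that are not already present.
By adding further vertices and edges inside faces, extend the result to a known simplicial triangulation $L$ of the surface.
Its faces are called \defin{triangles}.
Besides the hubs, $L$ has three kinds of vertices:
\begin{itemize}
\item \defin{boundary vertices}, which are the vertices of $\Gamma_0$ that lie in a vortex;
\item \defin{inner vertices}, which are the other vertices of $\Gamma_0$ that belong to $V'$;
\item \defin{dummy vertices}, which are all the remaining ones.
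\end{itemize}
For a boundary vertex $u$, let $Q_u$ be the intersection of its vortex bag with $V'$.

The \defin{parent} of a boundary vertex is its hub.
As the parent of a dummy vertex, fix a neighbor in $L$ that is closer in $L$ to the set of non-dummy vertices.
Let $\bar v$ be the first non-dummy vertex reached from $v$ by following parents, so $\bar v=v$ if $v$ is not dummy.
The \defin{probes} of a triangle $\Delta$ are the inner vertices of the form $\bar v$, where $v$ is a vertex of $\Delta$.

Let $V_\Delta\subseteq V'$ consist of the probes of $\Delta$ and of the sets $Q_u$ for the boundary vertices $u$ of $\Delta$.
For a set $D$ of triangles, let $V_D=\bigcup_{\Delta\in D}V_\Delta$.
Every vertex and every edge of $\Gamma[V']$ is contained in some $V_\Delta$.

\begin{lemma}\label{lem:clique}
There is a known set $A'\subseteq V'$ of size at most $6k$ such that every clique of $\Gamma$ contained in $V'\setminus A'$ is covered by at most seven sets $V_\Delta$.
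\end{lemma}

\begin{proof}
The union of all copies of $K_8$ in $\Gamma_0$ has minimum degree at least $7$.
If it has $n$ vertices, then Euler's formula gives $7n/2\leq3n+3k$, so $n\leq6k$.
Let $A'$ be the set of its vertices that lie in $V'$.

Let $S\subseteq V'\setminus A'$ be a clique.
Each vertex of $S$ in a vortex occupies an interval of bags.
In each vortex, choose a largest family of pairwise disjoint intervals among these.
Equally many bags cover all the vertices of $S$ in that vortex.
No two of the chosen vertices and the inner vertices of $S$ share a vortex bag.
So all edges between them belong to $\Gamma_0$, and there are at most seven such vertices.
Finally, each inner vertex and each set $Q_u$ lies in some $V_\Delta$.
\end{proof}

The parents of inner vertices depend on a nonempty set $Y\subseteq Z$.
The \defin{$Y$-owner} of an inner vertex $v$ is the site of $Y$ closest to $v$, with ties broken by a fixed order on all sites.
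Let $s$ be its position.
If $v=s$, then $v$ has no parent.
Otherwise, its parent is the next vertex of $V'$ on a fixed shortest path from $v$ to $s$ in $G'$.
As $v$ lies in no vortex, it is joined to its parent by an edge of $\Gamma_0$.
If the parent is inner, then it has the same $Y$-owner, by the triangle inequality and the tie-breaking rule.

The parent relation thus defines a spanning forest $F_Y$ of $L$.
Its roots are the hubs and at most $|Y|$ inner vertices, which are positions of sites.
The \defin{leg} of a vertex is the path in $F_Y$ from it to its root.
A leg contains at most one boundary vertex.
Let $P_Y(\Delta)$ be the union of the sets $Q_u$ over the boundary vertices $u$ on the legs of the three vertices of $\Delta$.
Then $|P_Y(\Delta)|\leq3k$.

The \defin{cotree} $C_Y$ is the graph whose nodes are the triangles, two of them being adjacent when they share an edge outside $F_Y$.
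Let $D$ be a set of triangles.
An edge of $L$ is \defin{mixed} if exactly one of its two triangles is in $D$, and $\partial_YD$ is the set of mixed edges outside $F_Y$.
A \defin{frontier vertex} is a vertex that lies both in a triangle of $D$ and in a triangle outside $D$.

\begin{lemma}\label{lem:frontier}
Every mixed edge of $F_Y$, and every frontier vertex, lies on the leg of an end of an edge in $\partial_YD$.
Moreover, $C_Y$ is connected, and it has at most $2k+|Y|$ edges outside any of its spanning trees.
\end{lemma}

\begin{proof}
Every vertex is incident with an even number of mixed edges, so every edge cut of $L$ contains an even number of them.
Suppose that the edge from $w$ to its parent is mixed.
It is the only edge of $F_Y$ leaving the set formed by $w$ and its descendants.
So some edge of $\partial_YD$ also leaves this set, and the leg of its end in the set contains the edge from $w$ to its parent.
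Every frontier vertex is incident with a mixed edge, and the first assertion follows.

If $\partial_YD=\emptyset$, then no edge is mixed, so $D$ is empty or contains all the triangles.
Hence $C_Y$ is connected.
If the surface has Euler genus $g$ and $F_Y$ has $n_0$ roots, then Euler's formula gives $|E(C_Y)|-|V(C_Y)|+1=g-1+n_0\leq2k+|Y|$.
\end{proof}

For every $s\in V'$, fix a triangle $\Delta$ with $s\in V_\Delta$, and choose it to contain $s$ if $s$ is inner.
We call $\Delta$ the \defin{home} of the sites with position $s$.
A triangle is \defin{marked} if it is the home of a site of $Z$.
Given $Y$, a site $z$ \defin{takes} a vertex $v$ if $\dist(v,z)<\dist(v,Y)$.

\begin{lemma}\label{lem:guard}
Let $D$ be a set of unmarked triangles such that every edge of $\partial_YD$ is a side of $\Delta$ or of $\Delta'$.
Suppose that $z\in Z$ takes $v\in V_D$, but takes no probe of $\Delta$ or $\Delta'$.
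Then $\dist(v,z)=\dist(v,s)+\dist(s,z)$ for some $s\in P_Y(\Delta)\cup P_Y(\Delta')$.
\end{lemma}

\begin{proof}
Let $D'$ be the set of triangles outside $D$.
The position of $z$ is in $V_{D'}$.
Consider a shortest path in $G'$ from $v$ to this position.
Any two consecutive vertices of $V'$ on it are both in $V_D$ or both in $V_{D'}$.
So the path contains a vertex $s\in V_D\cap V_{D'}$.
We have $\dist(v,z)=\dist(v,s)+\dist(s,z)$, and $z$ takes $s$ because
\[
\dist(s,z)<\dist(v,Y)-\dist(v,s)\leq\dist(s,Y).
\]

Note that a connected subgraph of $L$ meeting both a triangle of $D$ and a triangle of $D'$ contains a frontier vertex.
By Lemma~\ref{lem:frontier}, each frontier vertex is on the leg of a vertex of $\Delta$ or $\Delta'$.

Suppose that $s$ is inner.
Then $s=\bar w=\bar w'$ for a vertex $w$ of a triangle in $D$ and a vertex $w'$ of a triangle in $D'$.
The paths in $F_Y$ from $w$ and $w'$ to $s$ contain a frontier vertex.
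Hence $s$ is on the leg of a vertex of $\Delta$ or $\Delta'$.
The first inner vertex $y$ of this leg is a probe of $\Delta$ or $\Delta'$, and $\dist(y,Y)=\dist(y,s)+\dist(s,Y)$.
Since $z$ takes $s$, it takes $y$, a contradiction.

Therefore $s\in Q_u\cap Q_{u'}$ for boundary vertices $u$ and $u'$ of the same vortex, lying in a triangle of $D$ and a triangle of $D'$, respectively.
The boundary vertices from $u$ to $u'$ form a path in $L$, and all their bags contain $s$.
One of them is a frontier vertex, so $s\in P_Y(\Delta)\cup P_Y(\Delta')$.
\end{proof}

\subsection{Corridors}\label{sec:corridors}

A \defin{corridor} for $Y$ is a sequence $(\Delta_1,S_1),\dots,(\Delta_n,S_n)$, where each $\Delta_i$ is a triangle and each $S_i$ is a set of unmarked triangles, such that:
\begin{itemize}
\item for all $i\leq j$, every edge of $\partial_Y(S_i\cup\dots\cup S_j)$ is a side of $\Delta_i$ or $\Delta_j$;
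\item if $n>1$, then $\Delta_i\in S_i$ for every $i$.
\end{itemize}

\begin{lemma}\label{lem:corridor}
Let $\Delta_0$ be a triangle.
Either $\Delta_0$ costs $\Oh(1)$, or there are a nonempty set $Y\subseteq Z$ and a corridor for $Y$, together costing $\Oh(1)$, and an index $m$ such that $\Delta_0\in S_m$ and no site of $Z$ takes a probe of $\Delta_m$.
\end{lemma}

\begin{proof}
For a nonempty $Y\subseteq Z$, a \defin{$Y$-cap} is a set $D$ of unmarked triangles that induces a tree in $C_Y$ and has $|\partial_YD|=1$.
A cap is the side of a bridge of $C_Y$ that avoids the marked triangles, so any two caps are nested or disjoint.
The \defin{$Y$-core} consists of the triangles in no $Y$-cap.
It is connected and contains all marked triangles, and each maximal cap is attached to one triangle of the core.
Each unmarked core triangle has at least two neighbors in the core, as otherwise it would form a cap together with the caps attached to it.
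The \defin{$Y$-base} of a triangle is the triangle itself if it is in the core, and otherwise the triangle to which its maximal cap is attached.

Let $\Delta^*$ be the $Z$-base of $\Delta_0$.
Let $Y$ consist of the $Z$-owners of the probes of $\Delta^*$ and one arbitrary site of $Z$.
Then $|Y|\leq4$, no site of $Z$ takes a probe of $\Delta^*$, and the vertices of $\Delta^*$ have the same legs in $F_Y$ and $F_Z$.
We record $Y$.

We claim that, for a side $e$ of $\Delta^*$, a set $D$ is a $Y$-cap with $\partial_YD=\{e\}$ if and only if it is a $Z$-cap with $\partial_ZD=\{e\}$.
The two directions have the same proof, so assume the former.
By Lemma~\ref{lem:frontier}, every mixed edge other than $e$ is on a leg of an end of $e$, and so belongs to both forests.
The edge $e$ belongs to neither.
Thus $\partial_ZD=\{e\}$, and $D$ is connected in $C_Z$ because $C_Z$ is connected.
It remains to show that $D$ spans equally many edges in both cotrees.
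Equivalently, the two forests should have equally many edges with both triangles in $D$.
We count these edges by their child ends $w$.
\begin{itemize}
\item If $w$ is in no triangle of $D$, then it contributes nothing.
\item If $w$ is a frontier vertex, then it is on a leg of an end of $e$, so it contributes equally to both forests.
\item If all triangles at $w$ are in $D$, then $w$ contributes one edge unless it is a root.
Inner roots lie in marked triangles, so in both forests $w$ is a root exactly when it is a hub.
\end{itemize}
This proves the claim.

If $\Delta^*$ were in a $Y$-cap, then a subtree of that cap would be a $Y$-cap containing $\Delta^*$ and attached by a side of $\Delta^*$.
By the claim it would be a $Z$-cap, which is impossible.
So $\Delta^*$ is in the $Y$-core.
If $\Delta_0\neq\Delta^*$, then the maximal $Z$-cap containing $\Delta_0$ is a $Y$-cap attached to $\Delta^*$.
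In either case, $\Delta^*$ is the $Y$-base of $\Delta_0$.
From now on, caps and the core refer to $Y$.

A \defin{landmark} is a core triangle that is marked or has three neighbors in the core.
We show that every landmark costs $\Oh(1)$.
Fix a known spanning tree of $C_Y$, and call the ends of the other edges of $C_Y$ \defin{special}.
Marked triangles cost $\Oh(1)$, and so do the $\Oh(k)$ special ones.
Any other landmark has three branches in the spanning tree.
Each branch contains a marked or special triangle, since otherwise it would be a cap containing a core triangle.
So the landmark is the median of three marked or special triangles.

Suppose that $\Delta^*$ is a landmark.
If $\Delta_0=\Delta^*$, then we are done.
Otherwise, take $n=1$ and $\Delta_1=\Delta^*$, and let $S_1$ be the maximal cap containing $\Delta_0$.
It is specified by one side of $\Delta^*$.

Suppose that $\Delta^*$ is not a landmark.
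Let $\Delta_1\cdots\Delta_n$ be a maximal path through $\Delta^*=\Delta_m$ consisting of core triangles that are not landmarks.
Let $S_i$ consist of $\Delta_i$ and the caps attached to it.
Each $\Delta_i$ has exactly two neighbors in the core, and the core is connected and contains a landmark.
So exactly two edges of $C_Y$ leave $S_1\cup\dots\cup S_n$, one at each end of the path, and both lead to landmarks.
The sequence is therefore a corridor.
Record these two edges as sides of landmarks.
They determine the tree $S_1\cup\dots\cup S_n$, the path in it, and the sets $S_i$.
\end{proof}

A function $b\colon V'\to\mathbb Z$ is \defin{safe} if $b(v)<\dist(v,Z)$ for every $v\in V'$.
The pointwise maximum of safe functions is safe.

\begin{lemma}\label{lem:triangle}
Let $\Delta_0$ be a triangle, and let $(c,r)\in\calP(G')$ satisfy $r<\dist(c,Z)$.
There is a safe function $b$ of cost $\Oh(t\log t)$ with $b(v)\geq r-\dist(c,v)$ for every $v\in V_{\Delta_0}$.
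\end{lemma}

\begin{proof}
If $\Delta_0$ costs $\Oh(1)$, apply Lemma~\ref{lem:portal} in $G'$ with $P=V_{\Delta_0}$, and set $b=-1$ elsewhere.
Otherwise, record $Y$ and the corridor given by Lemma~\ref{lem:corridor}.
The index $m$ is not recorded.
Write $P_i=P_Y(\Delta_i)$, and say that a site \defin{spoils} $i$ if it takes a probe of $\Delta_i$.
No site of $Z$ spoils $m$.

A \defin{candidate} is a triple $q=(\ell,c',r')$, where $\ell\in\{1,\dots,n\}$ is its \defin{index}, $(c',r')\in\calP(G')$, and $r'<\dist(c',Y)$.
For $v\in V'$, put
\[
a_q(v)=
\begin{cases}
\dist(v,Y)-1&\text{if $v$ is a probe of $\Delta_\ell$,}\\
r'-\dist(c',v)&\text{if $v\in V_{S_\ell}$ is not a probe of $\Delta_\ell$,}\\
-1&\text{otherwise.}
\end{cases}
\]
By the triangle inequality, $r'-\dist(c',v)\leq\dist(v,Y)-1$ for every $v$.
So $a_q(v)<\dist(v,Y)$ on $V'$, and $a_q(v)\geq r'-\dist(c',v)$ on $V_{S_\ell}$.

A site $z$ \defin{hits} $q$ if $\dist(v,z)\leq a_q(v)$ for some $v\in V'$.
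In that case $z$ takes $v$.
A site that spoils $\ell$ hits all candidates of index $\ell$.
No site of $Z$ hits the candidate $q^*=(m,c,r)$.
Define
\[
\hat a_q(s)=\max_{v\in V'}\bigl(a_q(v)-\dist(v,s)\bigr).
\]
If $\dist(s,z)\leq\hat a_q(s)$ for some $s$, then $z$ hits $q$.
Lemma~\ref{lem:guard}, applied to $D=S_i\cup\dots\cup S_j$, gives the following converse.
\begin{itemize}
\item[$(\star)$] If $z\in Z$ spoils neither $i$ nor $j$, and hits a candidate $q$ whose index is in $[i,j]$, then $\dist(s,z)\leq\hat a_q(s)$ for some $s\in P_i\cup P_j$.
\end{itemize}
Indeed, the vertex $v$ witnessing the hit lies in $V_D$.
For $n>1$ this is because $\Delta_\ell\in S_\ell$, and for $n=1$ it is because $z$ takes no probe of $\Delta_1$.

Let $Z_0\subseteq Z$ be an inclusion-minimal set such that every candidate hit by a site of $Z$ is hit by a site of $Z_0$.
We claim that $|Z_0|\leq6k+2$.
By minimality, each $z\in Z_0$ hits a candidate $q_z$ that no other site of $Z_0$ hits.
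Let $q_{z_1}$ and $q_{z_2}$ have the smallest index $i$ and the largest index $j$ among these candidates.
A site $z\in Z_0\setminus\{z_1,z_2\}$ spoils neither $i$ nor $j$.
So $(\star)$ gives $s_z\in P_i\cup P_j$ with $\dist(s_z,z)\leq\hat a_{q_z}(s_z)$.
Suppose that two such sites $z\neq z'$ have $s_z=s_{z'}=s$, say with $\dist(s,z')\leq\dist(s,z)$.
Then $z'$ hits $q_z$, a contradiction.
As $|P_i\cup P_j|\leq6k$, the claim follows.

We now define $Z_0\supseteq Z_1\supseteq\cdots$.
Suppose that $Z_p\neq\emptyset$.
By~\eqref{eq:sites} and Theorem~\ref{thm:vc}, there is $N_p\subseteq Z_p$ of size $\Oh(t)$ such that every vertex taken by more than $|Z_p|/12$ sites of $Z_p$ is taken by a site of $N_p$.
Record $N_p$.
Let $i_p$ and $j_p$ be the smallest and the largest index spoiled by no site of $N_p$.
They are known, and $i_p\leq m\leq j_p$.
Let $Z_{p+1}$ be the set of sites of $Z_p$ that spoil $i_p$ or $j_p$.
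At most six probes are involved, so $|Z_{p+1}|\leq|Z_p|/2$.
The process ends with the empty set after $\Oh(\log k)=\Oh(\log t)$ rounds.

Let $P=\bigcup_p(P_{i_p}\cup P_{j_p})$.
This is a known set of size $t^{\Oh(1)}$.
Apply Lemma~\ref{lem:portal} in $G'$ to $(c,r)$, and to $(v,\dist(v,Y)-1)$ for each probe $v$ of $\Delta_m$.
The hypothesis holds for the probes because no site of $Z$ takes them.
The maximum $b_0$ of these at most four functions satisfies
\[
\hat a_{q^*}(s)\leq b_0(s)<\dist(s,Z)\quad\text{for all } s\in P.
\]

Call a candidate $q$ \defin{accepted} if its index lies in every interval $[i_p,j_p]$ and $\hat a_q\leq b_0$ on $P$.
The set of accepted candidates is known, and it contains $q^*$.
Suppose that a site of $Z$ hits an accepted candidate $q$.
Then some $z\in Z_0$ hits $q$, and $z\in Z_p\setminus Z_{p+1}$ for some $p$.
By $(\star)$, there is $s\in P$ with
\[
\dist(s,z)\leq\hat a_q(s)\leq b_0(s)<\dist(s,Z),
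\]
which is absurd.
So $a_q$ is safe for every accepted $q$.
Let $b$ be the maximum of these functions.
It is safe and satisfies $b\geq a_{q^*}$, as required.
We have used $\Oh(t\log t)$ entries.
\end{proof}

\subsection{The scheme}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Fix a decomposition with tree $T$ as in Theorem~\ref{thm:gmst}.
For each vertex $v$, fix a node $\eta(v)$ whose bag contains $v$.

\header{Compression.}
Let $B_G(c,r)$ realize the sample.
If $X^+$ or $X^-$ is empty, we record only which one.
Otherwise, apply Lemma~\ref{lem:tree} with $U=\eta(X)$.

Suppose first that $\eta(c)$ lies in a component attached by two edges.
Record this component, and let $P$ be the union of the two adhesions.
Every path from $c$ to $X$ meets $P$.
Apply Lemma~\ref{lem:portal} in $G$ to $P$, the sites $X^-$, and $(c,r)$.
Record the resulting function $b_1$, and stop.

In the remaining cases we define a junction $\tau$ and a clique $S$ of its torso.
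If $\eta(c)$ is a junction, let $\tau=\eta(c)$ and $S=\{c\}$.
Otherwise, the component containing $\eta(c)$ is attached by a single edge to a junction $\tau$, and $S$ is the adhesion of this edge.
In both cases, every path from $c$ to $X$ meets $S$.
We record $\tau$, but not $S$.
Let $A$ be the apex set at $\tau$.
Record the function $b_1$ given by Lemma~\ref{lem:portal} in $G$ for $P=A$, the sites $X^-$, and $(c,r)$.

Let $X'$ be the set of vertices of $X^+$ for which no shortest path from $c$ meets $A$.
If $X'=\emptyset$, stop.
Otherwise, let $G'$ be the component of $G-A$ containing $c$ and $X'$, and record it by a vertex of $X'$.
If $G'$ contains no vertex of $X^-$, record this fact and stop.

Let $V'=W_\tau\cap V(G')$.
For $x\in X^-\cap V(G')$, let $S_x=\{x\}$ if $x\in W_\tau$.
Otherwise, let $S_x$ be the adhesion of the first edge on the path from $\tau$ to $\eta(x)$.
Define
\[
Z=\{(s,\dist_{G'}(s,x))\mid x\in X^-\cap V(G'),\ s\in S_x\cap V'\}.
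\]
Each of these sites is specified by $x$ and an integer at most $k$.
The set $V'$ is nonempty because it meets $S$, and every path from $V'$ to $x$ meets $S_x$.
Hence $Z\neq\emptyset$ and
\begin{equation}\label{eq:virtual}
\dist_{G'}(v,Z)=\dist_{G'}(v,X^-\cap V(G'))\quad\text{for all } v\in V'.
\end{equation}
Also $r<\dist_{G'}(c,Z)\leq2|V(G')|$, so we are in the setting of the previous subsections.
Apply Lemma~\ref{lem:portal} in $G'$ to the set $A'$ of Lemma~\ref{lem:clique}, extending the result by $-1$.
Apply Lemma~\ref{lem:triangle} to at most seven triangles whose sets $V_\Delta$ cover $(S\cap V')\setminus A'$.
The maximum $b_2$ of the resulting functions is safe, and $b_2(s)\geq r-\dist_{G'}(c,s)$ for all $s\in S\cap V'$.
Record $b_2$.

\header{Reconstruction.}
If $X^+=\emptyset$, return $\emptyset$.
Otherwise, if $X^-=\emptyset$, return $V(G)$.
In all other cases, take the union of the balls $B_G(s,b_1(s))$ for $s\in P$.
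Add $V(G')$ if $G'$ was recorded to contain no vertex of $X^-$.
Add the balls $B_{G'}(v,b_2(v))$ for $v\in V'$ if $b_2$ was recorded.
Return the resulting set.

\header{Proof of correctness.}
The balls given by $b_1$ avoid $X^-$ by Lemma~\ref{lem:portal}.
Those given by $b_2$ avoid $X^-$ by safety and~\eqref{eq:virtual}.
So the returned set avoids $X^-$.

Let $x\in X^+$.
If some shortest path from $c$ to $x$ contains $s\in P$, then $\dist_G(s,x)\leq r-\dist_G(c,s)\leq b_1(s)$.
Otherwise $x\in X'$, and a shortest path from $c$ to $x$ lies in $G'$ and contains some $s\in S\cap V'$.
Then either all of $V(G')$ is returned, or $\dist_{G'}(s,x)\leq r-\dist_{G'}(c,s)\leq b_2(s)$.
So the returned set contains $X^+$.

Lemmas~\ref{lem:portal} and~\ref{lem:triangle} were applied a bounded number of times.
The record therefore has length $\Oh(t\log t)$, and the scheme has size $\Oh(t\log^2t)$.
\end{proof}

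\section{Proper schemes of polynomial size}\label{sec:proper}

Let $H$ satisfy the hypothesis of Theorem~\ref{thm:proper}.
We identify hyperedges with their indicator functions, and fix a hyperedge $a$ realizing the sample.
The next lemma is essentially due to Chernikov~\cite[Section~3.1]{Che26}.
We include a proof of the form we need.

\begin{lemma}\label{lem:chernikov}
Let $f$ be a known partial function from $V(H)$ to $\{0,1\}$ that is defined and equal to $a$ on $X$.
Then either some hyperedge realizing the sample costs $\Oh(1)$, or some vertex $y$ in the domain of $f$ with $f(y)\neq a(y)$ costs $\Oh(1)$.
\end{lemma}

\begin{proof}
For a hyperedge $e$, let $\Err(e)$ be the set of vertices in the domain of $f$ at which $e$ and $f$ differ.
If some $\Err(e)$ is empty, then the first such $e$ is known and realizes the sample.

Otherwise, the minimax theorem gives a number $\theta>0$ and two distributions.
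The first is on vertices, and gives each $\Err(e)$ probability at least $\theta$.
The second is on hyperedges, and under it each vertex lies in $\Err(e)$ with probability at most $\theta$.
The sets $\Err(e)$ have VC-dimension and dual VC-dimension $\Oh(t)$.
Taking $(\theta/2)$-approximations, we get a known set $R$ of $\Oh(t/\theta^2)$ vertices meeting every $\Err(e)$.
We also get a known list of $\Oh(t/\theta^2)$ hyperedges such that each vertex lies in $\Err(e)$ for at most a $2\theta$ fraction of the list.

If $\theta>1/(4t)$, then one integer names a vertex of $R\cap\Err(a)$.
So assume that $\theta\leq1/(4t)$, and let $n=\lfloor1/(2\sqrt\theta)\rfloor\geq1$.
Draw $e_1,\dots,e_n$ independently from the list.
A fixed vertex lies in at least $K$ of the sets $\Err(e_i)$ with probability at most $(2\theta n)^K\leq\theta^{K/2}$.
By the Sauer--Shelah lemma, the vertices have only $\theta^{-\Oh(t)}$ different patterns on the list.
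So for some $K=\Oh(t)$, there is a known sequence $e_1,\dots,e_n$ such that each vertex lies in fewer than $K$ of the sets $\Err(e_i)$.

If $\Err(e_i)$ contains some $x\in X$, then $i$ is specified by $x$ and an integer at most $K$.
If some $e_i$ realizes the sample, then the first such index is $1$ or follows an index that can be specified in this way, and we are done.
Otherwise, every index in $\{1,\dots,n\}$ costs $\Oh(1)$.
Since $|R|=\Oh(tn^4)$, four indices and one integer name a vertex of $R\cap\Err(a)$.
\end{proof}

For $\calE\subseteq E(H)$ and $S\subseteq V(H)$, let $N(\calE,S)=|\{e\cap S\mid e\in\calE\}|$.
Let $\Phi(\calE)$ be the maximum of $N(\calE,S)$ over all $S\subseteq X$ with $|S|\leq10t$.
For every such $S$ and every $x\in X$, we have
\begin{equation}\label{eq:growth}
N(\calE,S\cup\{x\})\leq\tfrac{10}{9}\Phi(\calE).
\end{equation}
To prove this, we may assume that $|S\cup\{x\}|=10t+1$.
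In a family of $N$ sets of VC-dimension at most $t$, at most $tN$ pairs differ in exactly one element~\cite{HLW94}.
So deleting a suitable element of $S\cup\{x\}$ loses at most a tenth of the traces.

\begin{lemma}\label{lem:descent}
Let $\calE\subseteq E(H)$ be known, with $a\in\calE$.
Either a hyperedge realizing the sample costs $\Oh(t^2)$, or there is $\calE'\subseteq\calE$ of cost $\Oh(t^3)$ with $a\in\calE'$ and $\Phi(\calE')<0.9\,\Phi(\calE)$.
\end{lemma}

\begin{proof}
Let $u$ be a sufficiently large constant multiple of $t$.
Consider a tuple $\mathbf S=(S_1,\dots,S_u)$ of subsets of $X$, each of size at most $10t$.
It costs $\Oh(t^2)$.
For a vertex $y$ and $j\in\{0,1\}$, put
\[
\sigma_j(y)=\frac1u\sum_{i=1}^u\frac{N(\{e\in\calE\mid e(y)=j\},S_i)}{N(\calE,S_i)}.
\]
Set $f_{\mathbf S}(y)=j$ if $\sigma_j(y)\geq2/3>\sigma_{1-j}(y)$, and leave $f_{\mathbf S}(y)$ undefined if there is no such $j$.
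Apply Lemma~\ref{lem:chernikov} to every $f_{\mathbf S}$ that is defined and equal to $a$ on $X$.
We may assume that it always yields a vertex $y_{\mathbf S}$, where $f_{\mathbf S}$ is defined and differs from $a$.
Let $Y$ consist of $X$ and all these vertices.
Each vertex of $Y$ costs $\Oh(t^2)$.

Consider the following matrix.
A row is a pair $(S,w)$, where $S\subseteq X$ satisfies $|S|\leq10t$ and $N(\calE,S)\geq0.9\,\Phi(\calE)$, and $w\subseteq\calE$ contains exactly one hyperedge for each trace of $\calE$ on $S$.
The columns are the vertices $y\in Y$.
The entry is the fraction of the members of $w$ that differ from $a$ at $y$.

Suppose that some distribution on rows has expected entry at most $1/4$ in every column.
Draw $u$ rows $(S_i,w_i)$ from it, and draw $e_i$ uniformly from $w_i$.
Apply Theorem~\ref{thm:vc} to the sets $\{e\mid e(y)\neq a(y)\}$, which have VC-dimension $\Oh(t)$.
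It shows that the expectation of $\max_{y\in Y}|\{i\mid e_i(y)\neq a(y)\}|/u$ is at most $1/3$.
By Jensen's inequality, conditioning on the rows, some choice of $u$ rows has average entry at most $1/3$ in every column.
For the corresponding tuple $\mathbf S$, we have $\sigma_{a(y)}(y)\geq2/3$ for all $y\in Y$.
So $f_{\mathbf S}$ equals $a$ wherever it is defined on $Y$.
For $x\in X$, inequality~\eqref{eq:growth} gives
\[
\sigma_0(x)+\sigma_1(x)=\frac1u\sum_{i=1}^u\frac{N(\calE,S_i\cup\{x\})}{N(\calE,S_i)}\leq\frac{100}{81}<\frac43,
\]
so $f_{\mathbf S}$ is defined on $X$.
Thus $y_{\mathbf S}$ exists and belongs to $Y$, a contradiction.

By the minimax theorem, some distribution $q$ on $Y$ has expected entry greater than $1/4$ in every row.
By Theorem~\ref{thm:vc}, there is $F\subseteq Y$ of size $\Oh(t)$ such that every hyperedge agreeing with $a$ on $F$ differs from $a$ with $q$-probability at most $1/8$.
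Record $F$ and the values of $a$ on it, at cost $\Oh(t^3)$.
Let $\calE'$ be the set of members of $\calE$ that agree with $a$ on $F$.

Suppose that $N(\calE',S)\geq0.9\,\Phi(\calE)$ for some $S\subseteq X$ with $|S|\leq10t$.
Form a row $(S,w)$ using members of $\calE'$ whenever possible.
They make up at least nine tenths of $w$, so the expected entry of this row is at most $1/8+1/10<1/4$.
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
The compressor starts with $\calE=E(H)$ and applies Lemma~\ref{lem:descent} repeatedly, until it records a hyperedge realizing the sample.
The reconstructor returns this hyperedge.
Initially $\Phi(\calE)\leq2^{\Oh(t)}$ by the Sauer--Shelah lemma, and $\Phi(\calE)\geq1$ throughout.
So there are $\Oh(t)$ steps, the record has length $\Oh(t^4)$, and the scheme has size $\Oh(t^4\log t)$.
\end{proof}

\section{Open problems}\label{sec:open}

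For excluded minors, a polylogarithmic gap remains between Theorem~\ref{thm:minor} and the linear lower bound.

\begin{question}
Do the balls of every $K_t$-minor-free graph have a sample compression scheme of size $\Oh(t)$?
\end{question}

The proof of Theorem~\ref{thm:minor} builds a large set that avoids $X^-$.
To make the scheme proper in the manner of Section~\ref{sec:width}, one would also need to describe a subset of the original ball that contains $X^+$.
We do not know how to do this in the presence of vortices.

\begin{question}
Can the scheme for $K_t$-minor-free graphs be made proper while keeping its size at most $t(\log t)^{\Oh(1)}$?
\end{question}

\end{document}
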